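\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\re}{\upharpoonright}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cx}{\mathsf{c}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\ntle}{\ntrianglelefteq}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Homogeneous spaces of arbitrary weight]{A classification of the zero-dimensional homogeneous spaces of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
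The zero-dimensional homogeneous separable metrizable spaces were classified by van Engelen in the Borel case, and by Medini under determinacy. We remove the assumption of separability. For Borel spaces our classification is a theorem of $\mathsf{ZFC}$, and it extends to larger pointclasses when the corresponding games on arbitrary sets are determined. The invariants are Baire category and a weighted version of the Wadge degree. They cover spaces of low and high complexity alike. As a consequence, for every infinite cardinal $\kappa$ there are exactly $\kappa^+$ zero-dimensional homogeneous Borel spaces of weight $\kappa$, up to homeomorphism.
\end{abstract}

\maketitle

\tableofcontents

Our ambient theory is $\mathsf{ZFC}$. A \emph{space} is a non-empty metrizable space of covering dimension zero. Equivalently, it is a non-empty subspace of $\lambda^\omega$ for some cardinal $\lambda$, where cardinals carry the discrete topology. Separability is not assumed.

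\section{Introduction}

\subsection{History}\label{ss_history}

This article is concerned with the following two properties.

\begin{definition}
A space $X$ is \emph{homogeneous} if its homeomorphism group acts transitively on it. It is \emph{strongly homogeneous} if all of its non-empty clopen subspaces are homeomorphic.
\end{definition}

It is well known that the second property implies the first. Van Engelen \cite{vE1,vE2} classified the separable homogeneous Borel spaces, and found that there are $\omega_1$ of them. He treated spaces of low complexity directly, and the remaining ones by means of Wadge theory and a theorem of Steel \cite{Ste}. Building on joint work with Carroy and M\"uller \cite{CMM}, Medini \cite[Theorem 6.17]{Me} extended the classification beyond the Borel sets. Under determinacy, a separable homogeneous space of high complexity is determined by its Wadge class and its Baire category, and one knows which combinations occur.

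Much less is known without separability. Stone \cite{St1} characterized $\kappa^\omega$, and Medvedev characterized several other strongly homogeneous spaces of low Borel class (see for example \cite{M3}). Medvedev also gave criteria, in terms of closed subspaces, for two strongly homogeneous spaces to be homeomorphic \cite{M1,M2}, and he studied when homogeneity implies strong homogeneity \cite{M4}. These criteria do not say which spaces exist, or when one embeds in another. We know of no earlier classification of the homogeneous Borel spaces of any uncountable weight.

The separable classification cannot be transcribed as it stands. In a non-separable space, some of the complexity may be carried by closed subspaces of smaller weight. As a result, closed embeddability has arbitrarily large finite antichains among homogeneous Borel spaces of weight $\omega_1$ (Proposition \ref{p_antichain}), while antichains of Wadge classes have at most two elements.

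\subsection{Our results}

We will use \emph{weighted sets} $(Z,A,\nu)$, where $A$ is a subset of a complete space $Z$ and $\nu$ attaches a cardinal to each point of $Z$. They are compared by Wadge reductions that do not decrease $\nu$. The \emph{kernel} of a weighted set consists of the points all of whose neighborhoods have full degree. To each space $X$ we will assign a degree $\cx(X)$ of weighted sets, its \emph{complexity}.

The following is an outline of Theorem \ref{t_main}. It applies to Borel spaces outright, and more generally to the spaces in any determined pointclass (Definition \ref{d_pointclass}). Every homogeneous space is the product of a discrete space and a unique strongly homogeneous space, so it is enough to describe the latter.

\begin{center}
\textbf{The uniqueness theorem}\\
\smallskip
Complexity and Baire category determine a strongly homogeneous space\\ up to homeomorphism, whatever its weight.
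\end{center}

\begin{center}
\textbf{The existence theorem}\\
\smallskip
The strongly homogeneous spaces of complexity $(Z,A,\nu)$ are as follows.\\
\smallskip
\begin{tabular}{c|c|c}
& The kernel meets $A$ & The kernel misses $A$\\\hline
The kernel meets $Z\setminus A$ & One Baire, one meager & One meager\\\hline
The kernel misses $Z\setminus A$ & One Baire & None
\end{tabular}
\end{center}

\smallskip

There is no lower bound on the complexity, so the spaces that require a separate treatment in \cite{vE1} are included. We will also see that strongly homogeneous spaces are well-quasi-ordered by closed embeddability (Corollary \ref{c_wqo}), and that van Engelen's count $\omega_1$ becomes $\kappa^+$ in weight $\kappa$ (Theorem \ref{t_count}).

Beyond the Borel sets, our determinacy hypothesis concerns games on arbitrary sets. For separable spaces, the results of \cite{Me} need only games on $\omega$ and no more choice than $\mathsf{DC}$; we do not improve on that hypothesis.

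\subsection{Organization of the paper}

After the preliminaries of \S\ref{s_prelim}, we introduce weighted sets and complexity in \S\ref{s_wadge}. In \S\ref{s_model} we build a space of prescribed complexity and category. The main step is in \S\ref{s_embed}, where a game turns inequalities between complexities into closed embeddings. The classification and its consequences are derived in \S\ref{s_homogeneous}.

\section{Preliminaries}\label{s_prelim}

\subsection{Terminology and notation}\label{ss_notation}

We follow \cite{Ke} for descriptive set theory. We write $\approx$ for homeomorphism and $w(X)$ for weight. \emph{Complete} means completely metrizable, and a \emph{meager} space is one that is meager in itself. Every complete space is homeomorphic to the body of a pruned tree.

In a space of sequences, the \emph{cone} $[s]$ is the set of points that extend the finite sequence $s$. Two sequences that first differ at $n$ have distance $2^{-n}$. By taking maximal cones, one sees that every open cover of an open subset of a space is refined by a partition into clopen sets.

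\begin{definition}
The \emph{size} $\|X\|$ of a space $X$ is $1$ if $X$ is a singleton, $2$ if $X$ is any other compact space, and $w(X)$ if $X$ is not compact.
\end{definition}

So the possible sizes are $1$, $2$ and the infinite cardinals. Passing to a closed subspace does not increase size. A non-empty closed set $C$ meets at most $\|C\|$ members of a clopen partition, unless $\|C\|=2$, in which case it meets finitely many.

\subsection{Determinacy}\label{ss_det}

Borel sets are the members of the $\sigma$-algebra generated by the open sets. A function is Borel if preimages of open sets are Borel.

\begin{definition}\label{d_pointclass}
A \emph{determined pointclass} $\bS$ assigns to each complete space $Z$ a $\sigma$-algebra $\bS(Z)$ containing the open sets, in such a way that:
\begin{itemize}
\item $\bS$ is closed under preimages by Borel functions,
\item for every non-empty set $\Omega$, all games on $\Omega$ with payoff in $\bS(\Omega^\omega)$ are determined.
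\end{itemize}
A \emph{$\bS$ space} is a space homeomorphic to a member of some $\bS(Z)$.
\end{definition}

The Borel sets form a determined pointclass by Martin's theorem \cite[Theorem 20.5]{Ke}. If there is a proper class of Woodin cardinals, then so do the Borel preimages of universally Baire sets of reals (see \cite{MS} and \cite[Chapter 3]{La}). \emph{A determined pointclass $\bS$ is fixed for the rest of the article.}

Kastanas \cite{Ka} associated to each $\mathcal{A}\subseteq[\omega]^\omega$ a game on the reals, with payoff a continuous preimage of $\mathcal{A}$, whose determinacy yields an infinite $H$ such that $[H]^\omega$ is contained in or disjoint from $\mathcal{A}$. Thus every member of $\bS([\omega]^\omega)$ has this \emph{Ramsey property}. For Borel sets, this is the Galvin--Prikry theorem.

\begin{lemma}\label{l_category}
A homogeneous $\bS$ space $X$ is meager or has a dense complete subspace.
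\end{lemma}
\begin{proof}
Let $X\in\bS(Z)$ be dense in $Z$. The Banach--Mazur game for $X$, played with cones, is determined. So $X$ is comeager in $Z$, or meager in some non-empty open set \cite[Theorem 8.33]{Ke}. In the second case, homogeneity gives a partition of $X$ into meager clopen sets, so $X$ is meager.
\end{proof}

\subsection{Scattered partitions}\label{ss_scattered}

A \emph{scattered partition} of a space is a partition into non-empty closed sets, well-ordered so that every initial segment has open union. We will use the following elementary facts, always discarding empty sets.
\begin{itemize}
\item[(S1)] Clopen partitions are scattered. Continuous preimages of scattered partitions are scattered, and in particular so are traces on subspaces.
\item[(S2)] Replacing each member of a scattered partition by a scattered partition of it gives a scattered partition, ordered lexicographically. Hence the common refinement of two scattered partitions is scattered.
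\item[(S3)] A scattered partition of $X$ has at most $w(X)\cdot\omega$ members.
\item[(S4)] The interiors of the members have dense union. Indeed, a non-empty open set has open intersection with the first member that it meets.
\end{itemize}

\begin{lemma}\label{l_small}
Let $\mu$ be an infinite cardinal, and let $R$ be a space with no closed discrete subset of cardinality $\mu$. Then $R$ has a scattered partition into sets of size less than $\mu$.
\end{lemma}
\begin{proof}
If $\mu=\omega$ then $R$ is compact. Every metrizable space has a dense subset that is a countable union of closed discrete sets, so $w(R)<\mu$ if $\mu$ has uncountable cofinality. In the remaining case, write $\mu=\sup_n\mu_n$ with $\omega\leq\mu_n<\mu$. Let $K$ be the closed set of points all of whose neighborhoods have weight at least $\mu$. If $K$ were not compact, it would meet each member of a discrete sequence of clopen sets $U_n$. Choosing in $U_n$ a closed discrete set of cardinality $\mu_n$, we would contradict the hypothesis. So $K$ is compact. Partition $R\setminus K$ into clopen sets of weight less than $\mu$, and put $K$ last.
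\end{proof}

\section{Wadge theory: weighted sets}\label{s_wadge}

\subsection{Basic notions}\label{ss_weighted}

Weighted sets can be viewed as functions with values in two disjoint copies of the ordinals. They therefore belong to the Wadge theory of functions with values in a better quasi-order, as studied for separable domains in \cite{EMS,Bl,KM}.

\begin{definition}
A \emph{weighted set} is a triple $\bA=(Z,A,\nu)$, where $Z$ is a complete space, $A$ is a dense subset of $Z$, and $\nu$ assigns a size to each point of $Z$, such that:
\begin{itemize}
\item[(W1)] $\nu(z)$ is infinite for every $z\notin A$,
\item[(W2)] every $z$ has a neighborhood of weight at most $\nu(z)\cdot\omega$ on which $\nu\leq\nu(z)$.
\end{itemize}
It is \emph{in $\bS$} if $A\in\bS(Z)$. Given also $\bA'=(Z',A',\nu')$, $z\in Z$ and $z'\in Z'$, write
$$
z\tle z'\quad\text{if}\quad(z\in A\leftrightarrow z'\in A')\text{ and }\nu(z)\leq\nu'(z').
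$$
A \emph{reduction} is a continuous $f:Z\to Z'$ such that $z\tle f(z)$ for all $z$. We write $\bA\leq\bA'$ if there is one. The equivalence classes of $\leq$ are called \emph{degrees}.
\end{definition}

The relation $\tle$ is transitive. If $Z$ is the body of a tree, set $\nu(s)=\sup\{\nu(z):z\in[s]\}$. Then $\nu(z)=\min_n\nu(z\re n)$ by (W2). So $\nu(z)\leq\nu'(z')$ is equivalent to the Borel condition $\forall m\,\exists n\,(\nu(z\re n)\leq\nu'(z'\re m))$. In particular, $\tle$ is in $\bS$ when both weighted sets are.

\begin{definition}
The \emph{kernel} of $\bA$ is the set of $z\in Z$ such that every neighborhood of $z$ contains the range of a reduction of $\bA$ to itself. We call $\bA$ \emph{irreducible} if its kernel is non-empty.
\end{definition}

By (W2), $\nu$ attains its maximum at each point of the kernel. A reduction between equivalent weighted sets maps kernel into kernel, by continuity. Hence whether the kernel meets $A$, whether it meets $Z\setminus A$, and the value of $\max\nu$ depend only on the degree.

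\subsection{Two applications of the Ramsey property}

The first argument below is that of van Engelen, Miller and Steel \cite{EMS}. The second is a version of the Steel--Van Wesep analysis of selfdual sets (compare \cite{Bl}). For $S\in[\omega]^\omega$, write $S^-=S\setminus\{\min S\}$.

\begin{lemma}\label{l_ramsey}
Let $(Z,A,\nu)$ be in $\bS$. There is no continuous function $S\mapsto z_S$ from $[\omega]^\omega$ to $Z$ such that $z_S\ntle z_{S^-}$ for all $S$.
\end{lemma}
\begin{proof}
Otherwise, pick an infinite $H$ such that the truth value of $z_S\in A$ is constant on $[H]^\omega$. Then $\nu(z_H)>\nu(z_{H^-})>\nu(z_{H^{--}})>\cdots$.
\end{proof}

\begin{theorem}\label{t_wqo}
If $\bA_n$ for $n\in\omega$ are in $\bS$, then $\bA_n\leq\bA_m$ for some $n<m$.
\end{theorem}
\begin{proof}
Suppose not, and view the underlying spaces $Z_n$ as bodies of trees. For $n<m$, let Players I and II alternately choose the digits of $z\in Z_n$ and $z'\in Z_m$, with II winning if $z\tle z'$. By determinacy, I has a winning strategy. It gives $g_{nm}:Z_m\to Z_n$ with Lipschitz constant $1/2$ such that $g_{nm}(z')\ntle z'$ for all $z'$.

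For $S=\{n_0<n_1<\cdots\}$, the ranges of the maps $g_{n_0n_1}\circ\cdots\circ g_{n_kn_{k+1}}$ shrink to a point $z_S\in Z_{n_0}$. This point depends continuously on $S$, and $z_S=g_{n_0n_1}(z_{S^-})$. This contradicts Lemma \ref{l_ramsey} for the topological sum of the $\bA_n$.
\end{proof}

\begin{lemma}\label{l_fixed}
Let $(Z,A,\nu)$ be irreducible and in $\bS$. For every continuous $h:Z\to Z$ there is $z$ such that $h(z)\tle z$.
\end{lemma}
\begin{proof}
Suppose that $h$ is a counterexample, and let $z^*$ be in the kernel. Recursively choose neighborhoods $U_n$ of $z^*$ and reductions $e_n:Z\to U_n$, and set $g_n=h\circ e_n$. By continuity at $z^*$, we can take $U_n$ so small that $(g_{n_0}\circ\cdots\circ g_{n_{k-1}}\circ h)[U_n]$ has diameter at most $2^{-n}$ whenever $k\geq0$ and $n_0<\cdots<n_{k-1}<n$. We have $g_n(z)\ntle z$, since otherwise $h(e_n(z))\tle z\tle e_n(z)$.

For $S=\{n_0<n_1<\cdots\}$, the ranges of the maps $g_{n_0}\circ\cdots\circ g_{n_k}$ shrink to a point $z_S$. It depends continuously on $S$, and $z_S=g_{n_0}(z_{S^-})$, contradicting Lemma \ref{l_ramsey}.
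\end{proof}

\subsection{The complexity of a space}\label{ss_complexity}

\begin{definition}
A \emph{resolution} of a space $X$ is a sequence $(\CC_n)_{n\in\omega}$ of scattered partitions such that $\CC_0=\{X\}$, each $\CC_{n+1}$ refines $\CC_n$, and every neighborhood of a point $x$ includes a member of some $\CC_n$ that contains $x$.

A \emph{branch} is a decreasing sequence $b=(C_n)_{n\in\omega}$ with $C_n\in\CC_n$. It is \emph{occupied} if $\bigcap_nC_n\neq\varnothing$. The \emph{weighted set of the resolution} consists of the space of branches (a closed subset of the product of the discrete sets $\CC_n$), the set of occupied branches, and the function $\nu(b)=\min_n\|C_n\|$.
\end{definition}

This is indeed a weighted set. Occupied branches are dense, (W1) holds by compactness, and (W2) follows from (S3). We record the following consequence of the definition.
\begin{itemize}
\item[$(*)$] If $x\in\bigcap_nC_n$, then every closed set that meets all the $C_n$ contains $x$.
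\end{itemize}

\begin{proposition}\label{p_complexity}
Let $X$ be a $\bS$ space. Among the degrees of the weighted sets of resolutions of $X$ there is a least one, and it is in $\bS$. Call it the \emph{complexity} $\cx(X)$. If $Y$ is a closed subspace of $X$, then $\cx(Y)\leq\cx(X)$.
\end{proposition}
\begin{proof}
Let $(\CC_n)$ be a resolution of $X$, and let $(\CC'_n)$ be a resolution of a closed subspace, such that each member of $\CC'_n$ lies in a member of $\CC_n$. By $(*)$, the induced map on branches is a reduction.

Now let $X\in\bS(Z)$, where $Z$ is the body of a tree. Consider the resolutions whose $n$-th partition refines the partition into cones of length $n$. Every branch of such a resolution has a limit in $Z$, which depends continuously on the branch, and which belongs to $X$ exactly when the branch is occupied. So their weighted sets are in $\bS$, and one of them is minimal by Theorem \ref{t_wqo}. Any two resolutions have a common refinement of this kind. By the first paragraph, the minimal degree is therefore least among all resolutions. For the last assertion, take the trace on $Y$ of a resolution of $X$.
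\end{proof}

By its definition, $\cx(X)$ is a topological invariant.

\section{A space of prescribed complexity}\label{s_model}

Throughout \S\ref{s_model} and \S\ref{s_embed}, we fix an irreducible $\bA=(Z,A,\nu)$ in $\bS$ and a point $z^*$ in its kernel, and we assume that $\kappa=\nu(z^*)$ is infinite. The construction uses passing and erasing moves, which are familiar from Wadge theory (see \cite{Du,KM}). We add auxiliary moves whose number is governed by $\nu$.

\subsection{A normal form}\label{ss_normal}

\begin{lemma}\label{l_normal}
After replacing $\bA$ by an equivalent weighted set, and $z^*$ by its image under a reduction, we may assume the following. The space $Z$ consists of the maximal (finite or infinite) branches of a tree $P$, with the topology generated by the cones, and for every $s\in P$:
\begin{itemize}
\item $\nu$ attains a maximum $\nu(s)$ on $[s]$,
\item $s$ has at most $\nu(s)$ children,
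\item $s$ is a leaf if and only if $\nu(s)\leq2$.
\end{itemize}
\end{lemma}
\begin{proof}
View $Z$ as the body of a pruned tree. Call a node $s$ \emph{regular} if $\nu$ attains a maximum $\nu(s)$ on $[s]$ and $w([s])\leq\nu(s)\cdot\omega$. By (W2), all sufficiently long initial segments of any point are regular. Since $z^*$ is in the kernel, we may replace $Z$ by the cone of a regular initial segment of $z^*$. The regular nodes extending this segment form a tree with the same body, in which $s$ has at most $\nu(s)\cdot\omega$ children.

Turn each minimal node $s$ of this tree with $\nu(s)\leq2$ into a leaf, which belongs to $A$ and has value $\nu(s)$. The collapsing map is a reduction by (W1). Sending each leaf $s$ to a point of $[s]$ where $\nu$ is maximal gives a reduction in the other direction.
\end{proof}

The root of $P$ has value $\kappa$. Let $Z^+$ be the complete space of all $x\in(P\cup\{*\})^\omega$ whose entries other than $*$ form a chain $t_1,t_2,\ldots$, possibly finite or empty, where $t_1$ is a child of the root and $t_{i+1}$ is a child of $t_i$. If this chain is infinite or ends in a leaf, it describes a point $d(x)\in Z$. Otherwise $d(x)$ is undefined. The function $d$ is continuous on its $G_\delta$ domain. Let $\nu^+(x)$ be the least of $\kappa,\nu(t_1),\nu(t_2),\ldots$.

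\begin{lemma}\label{l_pass}
There is a continuous $r:Z^+\to Z$ such that for all $x\in Z^+$:
\begin{enumerate}
\item $\nu(r(x))\geq\nu^+(x)$,
\item if $d(x)$ is defined, then $r(x)\in A\leftrightarrow d(x)\in A$,
\item $r(*^\omega)=z^*$, and $r(*\cat x)\in A\leftrightarrow r(x)\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let Player I play $x\in Z^+$ while Player II plays $z\in Z$, making dummy moves once she has reached a leaf. She wins if $d(x)$ is undefined or $d(x)\tle z$. A winning strategy for I, composed with $d$, would contradict Lemma \ref{l_fixed}. So there is a continuous $f:Z^+\to Z$ such that $d(x)\tle f(x)$ on the domain of $d$.

If $d(x)$ is undefined, then $x$ is a limit of points $x'$ with $\nu(d(x'))=\nu^+(x)$, because the maxima in Lemma \ref{l_normal} are attained. By (W2), it follows that $\nu(f(x))\geq\nu^+(x)$ for every $x$. Finally, choose reductions $e_k:Z\to Z$ whose ranges converge to $z^*$. Set $r(*^\omega)=z^*$, and $r(*^k\cat x)=e_k(f(x))$ whenever $x(0)\neq*$.
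\end{proof}

\subsection{The space of walks}\label{ss_walks}

A \emph{step} from $s\in P$ is a pair $(t,\alpha)$, where $\alpha<\nu(s)$ and $t$ is $s$ itself, the parent of $s$, or a child of $s$. It leads to $t$. A \emph{walk} is a sequence of consecutive steps starting at the root. Let $W$ be the complete space of infinite walks.

Define $\rho:W\to Z^+$ as follows. If step $n$ of $w$ leads from a node to its child $t$, and $w$ never returns to the parent of $t$, set $\rho(w)(n)=t$. Otherwise set $\rho(w)(n)=*$. Being a pointwise limit of continuous functions, $\rho$ is Borel. Our model is the $\bS$ space
$$
M=\{w\in W:r(\rho(w))\in A\}.
$$

We say that $w$ \emph{converges} to $z\in Z$ if, for every node $t\subseteq z$, all but finitely many positions of $w$ extend $t$. This means that $d(\rho(w))=z$. In this case, $w\in M$ if and only if $z\in A$.

If the endpoint of a finite walk $u$ extends $s$, let $D(u,s)$ be the closed set of walks that begin with $u$ and afterwards visit only nodes extending $s$.

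\begin{lemma}\label{l_model}
The space $M$ has the following properties.
\begin{enumerate}
\item $M\cap D(u,s)$ is dense in $D(u,s)$ and has size $\nu(s)$. In particular $\|M\|=\kappa$. Moreover, $M$ has a closed discrete subset of cardinality $\kappa$.
\item Every non-empty clopen subset of $M$ contains a closed nowhere dense copy of $M$.
\item $M$ has a dense complete subspace if $z^*\in A$, and it is meager otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $A$ is dense, a walk can always go back to $s$ and then converge to a point of $A\cap[s]$. This gives density. If $s$ is a leaf, then $D(u,s)$ is contained in $M$ and homeomorphic to $\nu(s)^\omega$. Otherwise, there are at most $\nu(s)$ steps from each node extending $s$, and exactly $\nu(s)$ steps that stay at $s$. This bounds the weight by $\nu(s)$, and it gives a closed discrete subset of that cardinality.

(2) Every finite walk extends to a walk $u$ that ends at the root. By Lemma \ref{l_pass}(3), $w\mapsto u\cat w$ maps $M$ homeomorphically onto $M\cap[u]$. Membership in $M$ does not depend on the ordinals $\alpha$. So the elements of $M$ that never use $\alpha=0$ in a step from the root form a closed nowhere dense copy of $M$.

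(3) The walks that visit the root infinitely often form a dense $G_\delta$ subset of $W$ on which $r\circ\rho$ equals $z^*$, and $M$ is dense in $W$.
\end{proof}

Given $w\in W$ and $n\in\omega$, let $s_n(w)$ be the shortest node at which $w$ stands after $n$ or more steps. Let $m\geq n$ be least such that $w\re m$ ends at $s_n(w)$. As $w$ varies, the sets $D(w\re m,s_n(w))$ form a partition $\DD_n$ of $W$.

\begin{lemma}\label{l_resolution}
The sequence $(\DD_n)$ is a resolution of $W$. The value $\rho(w)\re n$ is constant on each member of $\DD_n$, and $\nu^+(\rho(w))=\min_n\nu(s_n(w))$.
\end{lemma}
\begin{proof}
Well-order $\DD_n$ so that members with shorter $s_n$ come first. If $D(u,s)\in\DD_n$, every $w\in[u]\setminus D(u,s)$ has $s_n(w)$ shorter than $s$. So $\DD_n$ is scattered. Its members have diameter at most $2^{-n}$, and $\DD_{n+1}$ refines it. The sequence $\rho(w)\re n$ can be read off from $w\re n$ and $s_n(w)$. Finally, each $s_n(w)$ is the root or an entry of $\rho(w)$, and each entry other than $*$ is an initial segment of some $s_n(w)$.
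\end{proof}

\begin{theorem}\label{t_model}
The complexity of $M$ is the degree of $\bA$.
\end{theorem}
\begin{proof}
Every member of $\DD_n$ meets $M$. So the branches of the trace of $(\DD_n)$ on $M$ correspond to the points $w\in W$, and the occupied ones to the points of $M$. By Lemmas \ref{l_pass}(1), \ref{l_model}(1) and \ref{l_resolution}, sending the branch of $w$ to $r(\rho(w))$ is a reduction. Hence $\cx(M)\leq\bA$.

Now let $(\CC_n)$ be any resolution of $M$. For $s\in P$ we choose a walk $u_s$ that ends at $s$, and $C_s\in\CC_{|s|}$, such that $M_s:=M\cap D(u_s,s)$ is contained in $C_s$. Start with the empty walk. Given $u_s$, apply (S4) in $M_s$. It gives an extension $u$ of $u_s$, through nodes extending $s$, such that $M\cap D(u,s)$ lies in one member of $\CC_{|s|+1}$. For each child $t$ of $s$, obtain $u_t$ from $u$ by walking back to $s$ and then to $t$. Notice that $M_t\subseteq M_s$, hence $C_t\subseteq C_s$.

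For an infinite $z\in Z$, set $f(z)=(C_{z\re n})_{n\in\omega}$. Then $\nu(f(z))\geq\nu(z)$ by Lemma \ref{l_model}(1). By $(*)$, this branch is occupied exactly when $\bigcap_nM_{z\re n}\neq\varnothing$, that is, when the walk $\bigcup_nu_{z\re n}$ belongs to $M$. This walk converges to $z$, so $z\tle f(z)$.

For a leaf $s$, the space $M_s$ is a point or a Cantor set. By (S4) and Baire's theorem, some $w\in M_s$ lies, for every $n$, in the interior relative to $M_s$ of its member of $\CC_n$. Let $f(s)$ be the branch of $w$. It passes through $C_s$, and $s\tle f(s)$. Thus $f$ is a reduction of $\bA$ to the weighted set of $(\CC_n)$.
\end{proof}

\section{Closed embeddings}\label{s_embed}

\subsection{Embedding a space into the model}

\begin{lemma}\label{l_into}
Let $X$ be a $\bS$ space with $\cx(X)\leq\bA$ and $\|X\|\leq\kappa$. Then $X\approx K\cap M$ for some closed $K\subseteq W$ that consists of convergent walks.
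\end{lemma}
\begin{proof}
Fix a resolution $(\CC_n)$ of $X\subseteq\lambda^\omega$ and a reduction $f$ of its weighted set to $\bA$. We regard members of different $\CC_n$ as distinct. For $C\in\CC_n$, let $\pi(C)$ be the longest node of $P$ of length at most $n$ whose cone contains $f(b)$ for all branches $b$ through $C$. Along a branch $b$, these nodes increase to $f(b)$.

Call a non-empty clopen set $O$ \emph{$n$-centered} if there are $C_0(O)\supseteq\cdots\supseteq C_n(O)$, where $C_0(O)=X$ and $C_{k+1}(O)$ is the last member of $\CC_{k+1}$ that meets $O\cap C_k(O)$. Every sufficiently small clopen neighborhood of a point $x$ is $n$-centered, as witnessed by the members that contain $x$. Taking maximal cones, we obtain successively finer clopen partitions $\OO_n$ of $X$ into $n$-centered sets of diameter at most $2^{-n}$, with $\OO_0=\{X\}$.

We assign to each $O\in\OO_n$ a walk $u_O$ that ends at $\pi(C_n(O))$, starting with the empty walk. Suppose that $u_O$ is given, and let $O'\in\OO_{n+1}$ be contained in $O$. Let $j(O')$ be the largest $j\leq n$ such that $O'$ meets $C_j(O)$. Equivalently, it is the largest $j\leq n$ such that $C_j(O')=C_j(O)$. For this $j$, let $t(O')$ be the longest initial segment $t$ of $\pi(C_j(O))$ with $\nu(t)\geq\|C_j(O)\|$. It exists because $\|X\|\leq\kappa$.

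For a fixed $t$, all the $O'\subseteq O$ with $t(O')=t$ meet a single closed set of size at most $\nu(t)$, namely $C_j(O)$ for the least $j$ involved. So they can be given distinct codes in $\nu(t)^m$, for some finite $m\geq1$. Obtain $u_{O'}$ from $u_O$ by walking back to $t$, making $m$ steps at $t$ whose ordinals spell the code of $O'$, and walking forward to $\pi(C_{n+1}(O'))$.

For a fixed $O$, the walks $u_{O'}$ are pairwise incomparable and have bounded length. Therefore $(O_n)\mapsto\bigcup_nu_{O_n}$ is a homeomorphism from the space of branches of $(\OO_n)$ onto a closed set $K\subseteq W$. The occupied branches of $(\OO_n)$ form a copy of $X$. It remains to show that each walk $w=\bigcup_nu_{O_n}$ converges, and that $w\in M$ exactly when $\bigcap_nO_n\neq\varnothing$.

By induction on $k$, the sequence $C_k(O_n)$ is eventually constant: once it is, $C_{k+1}(O_n)$ is non-increasing in the well-order of $\CC_{k+1}$. The eventual values form a branch $b=(C_k)$. Each $C_k$ meets each $O_n$. By $(*)$, applied to both resolutions, $b$ is occupied exactly when $\bigcap_nO_n\neq\varnothing$.

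Take any $k$ such that $\|C_k\|=\nu(b)$. For large $n$, the index $j=j(O_{n+1})$ is at least $k$, and $C_j(O_n)\subseteq C_k$. Hence
$$
\|C_j(O_n)\|\leq\nu(b)\leq\nu(f(b))\leq\nu(\pi(C_k)),
$$
so $t(O_{n+1})$ extends $\pi(C_k)$. This shows that $w$ converges to $f(b)$. Consequently $w\in M$ if and only if $f(b)\in A$, that is, if and only if $b$ is occupied.
\end{proof}

\subsection{The embedding game}

The next proof uses a cut-and-choose game. The analysis of rejected points is modeled on that of Davis's perfect set game (see \cite[\S21.A]{Ke}). A precursor for non-separable spaces is Stone's dichotomy \cite{St2} between containing $\mu^\omega$ and being a countable union of sets that are locally of weight less than $\mu$.

\begin{lemma}\label{l_game}
Let $Y$ be a $\bS$ space with $\bA\leq\cx(Y)$, and let $K\subseteq W$ be a closed set of convergent walks. Then $K\cap M$ is homeomorphic to a closed subset of $Y$.
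\end{lemma}
\begin{proof}
Assume that $Y\in\bS(\overline{Y})$, where $\overline{Y}$ is the body of a pruned tree and $Y$ is dense in it. A position of our game ends with a finite walk $u$ and a non-empty clopen $V\subseteq Y$. Initially $u$ is empty and $V=Y$. Let $s$ be the endpoint of $u$. In round $n$, Player II offers a family of non-empty clopen subsets of $V$ of diameter at most $2^{-n}$, as follows.
\begin{itemize}
\item If $\nu(s)\geq2$, she offers a discrete family $(V_{u'})$, indexed by the one-step extensions $u'$ of $u$.
\item If $\nu(s)=1$, she names a point $y\in V$ and offers pairwise disjoint sets $V_{u_k}\subseteq V\setminus\{y\}$, for $k\in\omega$, that converge to $y$. Here $u_k$ extends $u$ by staying at the leaf $s$ for $k$ steps and then returning to its parent.
\end{itemize}
If she cannot do so, she loses. Player I then selects an index and the corresponding set, and these form the next position. An infinite run produces $w\in W$ and sets $V_0\supseteq V_1\supseteq\cdots$. Player II wins if $w$ does not converge, or if
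$$
w\in M\leftrightarrow\textstyle\bigcap_nV_n\neq\varnothing.
$$
The right-hand side says that the limit of the $V_n$ in $\overline{Y}$ belongs to $Y$. So the payoff is in $\bS$, and the game is determined.

\smallskip
\noindent\textbf{Claim.} Player I has no winning strategy.

\noindent\textit{Proof of the Claim.} Suppose that $\sigma$ is one. We build a tree of partial runs $p$ that follow $\sigma$, with last positions $(u_p,V_p)$, together with non-empty cones $[\tau_p]$ of $\overline{Y}$ such that $[\tau_p]\cap Y\subseteq V_p$. The root is the empty run, with the empty sequence. Given $p$, consider the minimal $\tau\supsetneq\tau_p$ such that $[\tau]\cap Y$ is non-empty and is contained in the set that $\sigma$ selects from some legal offer at $p$. For each such $\tau$, choose one such offer. This gives a child $q$ of $p$, and we set $\tau_q=\tau$. The closed set of points \emph{rejected} at $p$ is
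$$
R_p=[\tau_p]\setminus\textstyle\bigcup\{[\tau_q]:q\text{ is a child of }p\}.
$$
Let $s$ be the endpoint of $u_p$. Set $t_p=s$ if $\nu(s)\geq2$, and let $t_p$ be the parent of $s$ otherwise.

No legal offer at $p$ consists of sets that all meet $R_p$, since the selected set would be open and would contain a rejected point. A closed discrete subset of $V_p$ can be expanded to a discrete family of small clopen sets. So $R_p\cap Y$ has no closed discrete subset of cardinality $\nu(s)$ if $\nu(s)$ is infinite, and it is finite if $\nu(s)=2$. Similarly, if $\nu(s)=1$ then it contains no non-trivial convergent sequence, so it is discrete. In all cases, using Lemma \ref{l_small} in the first, $R_p\cap Y$ is empty or has a scattered partition into sets of size less than $\nu(t_p)$. Fix these partitions.

Define a continuous $\varphi:\overline{Y}\to W$ as follows. All ordinals in $\varphi(y)$ are $0$, and after $m$ steps it stands at $t_p$, where $p$ is the longest node of our tree with $\tau_p\subseteq y\re m$. This is a walk, because $t_p$ and $t_q$ are equal or adjacent when $q$ is a child of $p$.

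Let $\EE_n$ consist of the sets $R_p$ for $p$ of height less than $n$ and the sets $[\tau_p]$ for $p$ of height $n$. By (S2), it is a scattered partition of $\overline{Y}$. Take the common refinement of $\EE_n$, of $\varphi^{-1}[\DD_n]$, and of the partition into cones of length $n$. Trace it on $Y$, and refine it further by the chosen partitions of $R_p\cap Y$ for $p$ of height less than $n$. This defines a resolution $(\CC_n)$ of $Y$.

A branch $b=(C_n)$ has a limit $y_b\in\overline{Y}$. Since the members of $\EE_n$ and $\varphi^{-1}[\DD_n]$ are closed, $y_b$ belongs to the ones that include $C_n$. By Lemma \ref{l_resolution}, the function
$$
g(b)=r(\rho(\varphi(y_b)))
$$
is therefore continuous. We check that $g(b)\ntle b$ for every $b$.

If $y_b\in R_p$ for some $p$, then $C_n$ is eventually contained in a member of the chosen partition of $R_p\cap Y$. The walk $\varphi(y_b)$ eventually stays at $t_p$, so $\nu(g(b))\geq\nu(t_p)>\nu(b)$.

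Otherwise, $y_b$ determines an infinite run that follows $\sigma$. Here $\bigcap_nV_n\neq\varnothing$ if and only if $y_b\in Y$, that is, if and only if $b$ is occupied. Since I wins, the walk of this run converges to some $z$, and $z\in A$ if and only if $b$ is not occupied. That walk leaves every leaf of value $1$ that it enters. The walk $\varphi(y_b)$ visits the same nodes in the same order, apart from such visits and from repetitions. So it also converges to $z$. By Lemma \ref{l_pass}(2), $g(b)\in A$ if and only if $b$ is not occupied.

Since $\bA\leq\cx(Y)$, there is a reduction $f$ of $\bA$ to the weighted set of $(\CC_n)$. By Lemma \ref{l_fixed}, some $z$ satisfies $g(f(z))\tle z\tle f(z)$. This is a contradiction. $\blacksquare$
\smallskip

Fix a winning strategy for II. It attaches a set $V_u$ to each walk $u$ that can occur in the game. Let $w\in K\cap M$. If $w$ eventually stays at a leaf of value $1$, let $e(w)$ be the point named by II when $w$ enters this leaf for the last time. Otherwise $w$ determines an infinite run, and we let $e(w)$ be the unique point of $\bigcap_nV_n$. Then $e$ maps $K\cap M\cap[u]$ into $V_u$. It is continuous at points of the first kind because the $V_{u_k}$ converge to the named point, and at the others because diameters tend to $0$.

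To see that $e$ is a closed embedding, it suffices to show that $(w_i)$ converges in $K\cap M$ whenever $(e(w_i))$ converges to some $y\in Y$. Suppose that almost all $w_i$ extend a position $u$ with endpoint $s$, so that $y\in V_u$. If $\nu(s)\geq2$, then by discreteness $y$ lies in exactly one $V_{u'}$, and almost all $w_i$ extend $u'$. If $\nu(s)=1$, then either the same holds for some $u_k$, or $y$ is the named point. In the latter case, each $u_k$ is extended by only finitely many $w_i$. So $(w_i)$ converges to the walk that stays at $s$ after $u$, which is in $K\cap M$. If the latter case never occurs, we obtain an infinite run whose walk $w$ is the limit of $(w_i)$, with $y\in\bigcap_nV_n$. Then $w\in K$, so $w$ is a convergent walk, and $w\in M$ because II wins.
\end{proof}

The two lemmas combine to give the following.

\begin{theorem}\label{t_embed}
Let $X$ and $Y$ be $\bS$ spaces such that $\cx(X)\leq\bA\leq\cx(Y)$ and $\|X\|\leq\kappa$. Then $X$ is homeomorphic to a closed subspace of $Y$.
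\end{theorem}

\section{Zero-dimensional homogeneous spaces}\label{s_homogeneous}

\subsection{Uniqueness}

The following lemma is a variant of Medvedev's criteria \cite{M1,M2}, which develop earlier work of Ostrovsky and van Engelen. The method is that of Knaster and Reichbach \cite{KR}. We give a proof because we cannot assume strong homogeneity.

\begin{lemma}\label{l_back}
Let $X$ and $Y$ be spaces of infinite weight $\kappa$, where $X$ has a closed discrete subset of cardinality $\kappa$. Assume that every non-empty clopen subset of either space contains a closed nowhere dense copy of the other. If both are meager, or both have a dense complete subspace, then $X\approx Y$.
\end{lemma}
\begin{proof}
View $X$ and $Y$ as subspaces of $\kappa^\omega$. Each of their non-empty clopen subsets has a closed discrete subset of cardinality $\kappa$. So it can be split into exactly $\lambda$ non-empty clopen sets whenever $1\leq\lambda\leq\kappa$.

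\smallskip
\noindent\textbf{Claim.} Let $U\subseteq X$ and $V\subseteq Y$ be clopen, and let $h:F\to F'$ be a homeomorphism between non-empty closed nowhere dense subsets of $U$ and $V$. There are partitions $\{U_e:e\in E\}$ of $U\setminus F$ and $\{V_e:e\in E\}$ of $V\setminus F'$ into non-empty clopen sets with the following property. Whenever $x\in F$, $x_n\in U_{e_n}$ and $y_n\in V_{e_n}$, we have $x_n\to x$ if and only if $y_n\to h(x)$.

\noindent\textit{Proof of the Claim.} Let $I$ be the set of minimal sequences whose cone meets $U$ and misses $F$. For $s\in I$, choose $a_s\in F$ extending $s\re(|s|-1)$. For each $t$ whose cone meets $F$, choose $i(t)\in I$ extending $t$, which is possible as $F$ is nowhere dense. Define $J$, $b_s$ and $j(t)$ in the same way from $V$ and $F'$. Let $E\subseteq I\times J$ consist of the pairs
$$
\big(s,\,j(h(a_s)\re|s|)\big)\text{ for }s\in I\qquad\text{and}\qquad\big(i(h^{-1}(b_s)\re|s|),\,s\big)\text{ for }s\in J.
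$$
Split each $U\cap[s]$, for $s\in I$, into sets $U_e$ indexed by the pairs $e$ with first coordinate $s$. Obtain the $V_e$ in the same way from second coordinates.

By symmetry, it is enough to assume $x_n\to x$ and prove $y_n\to h(x)$. Write $e_n=(s_n,s'_n)$. Since $x\notin[s_n]$, we have $|s_n|\to\infty$. We may assume that all the $e_n$ are of the same kind. For the first kind, $a_{s_n}\to x$ and $y_n$ agrees with $h(a_{s_n})$ up to $|s_n|$, so $y_n\to h(x)$. For the second kind, $x_n$ extends $t_n=h^{-1}(b_{s'_n})\re|s'_n|$, and $s_n=i(t_n)$. If $|t_n|=N$ for infinitely many $n$, then $s_n=i(x\re N)$ for infinitely many $n$, which is impossible. So $|s'_n|\to\infty$. Hence $h^{-1}(b_{s'_n})\to x$, and again $y_n\to h(x)$. $\blacksquare$
\smallskip

Let $\overline{X}$ and $\overline{Y}$ be the closures in $\kappa^\omega$. Choose closed nowhere dense sets $N_n\subseteq\overline{X}$ for even $n$ and $N_n\subseteq\overline{Y}$ for odd $n$. In the meager case, let them cover $X$ and $Y$ respectively. In the other case, let them cover $\overline{X}\setminus X$ and $\overline{Y}\setminus Y$.

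We build a tree of pairs $(U,V)$ of non-empty clopen sets, with root $(X,Y)$. Let $(U,V)$ have even height $n$. Take a non-empty closed nowhere dense $F\subseteq U$ that includes $U\cap N_n$, and a homeomorphism $h$ of $F$ onto a closed nowhere dense subset of $V$. Apply the Claim. Partition each $U_e$ into clopen sets of diameter at most $2^{-n}$ whose closures miss $N_n$, and split $V_e$ into the same number of pieces. Then partition each of these pieces into clopen sets of diameter at most $2^{-n}$, and split its partner accordingly. The resulting pairs are the children of $(U,V)$. At odd heights, exchange the roles of $X$ and $Y$.

An infinite path through this tree shrinks to a pair of points in $\overline{X}\times\overline{Y}$, each of which avoids the relevant sets $N_n$. So the first is in $X$ if and only if the second is in $Y$. The limit pairs that lie in $X\times Y$, together with all the maps $h$, form a bijection from $X$ to $Y$ that sends $U$ onto $V$ for every pair in the tree. The bijection and its inverse are continuous at the limit points because diameters tend to $0$, and at all other points by the Claim.
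\end{proof}

\begin{theorem}\label{t_unique}
Let $X$ be a $\bS$ space that is meager or has a dense complete subspace. Assume that all its non-empty clopen subspaces have the same complexity and the same size. Let $\bA=(Z,A,\nu)$ have degree $\cx(X)$.
\begin{enumerate}
\item The kernel of $\bA$ meets $Z\setminus A$ if $X$ is meager, and it meets $A$ otherwise. Moreover $\max\nu=\|X\|$.
\item If $\|X\|$ is infinite, then $X\approx M$, where $M$ is built as in \S\ref{s_model} from $\bA$ and any kernel point on the side given by (1).
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The statement depends only on the degree, so let $\bA$ be the weighted set of a resolution $(\CC_n)$. Suppose that $C\in\CC_n$ has non-empty interior. Then $\|C\|=\|X\|$, and $\cx(C)=\cx(X)$ by Proposition \ref{p_complexity}. The branches through $C$ form the weighted set of a resolution of $C$, so $\bA$ reduces to it. Therefore, any branch $b$ all of whose terms have non-empty interior is in the kernel, and $\nu(b)=\|X\|$.

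If $X$ is Baire, (S4) gives an occupied branch of this kind. If $X$ is meager, (S4) gives decreasing non-empty clopen sets $O_n$ with empty intersection, each contained in some $C_n\in\CC_n$. By $(*)$, the branch $(C_n)$ is not occupied.

(2) By Theorems \ref{t_model} and \ref{t_embed}, $X$ embeds as a closed set in $M$, and $M$ embeds as a closed set in every non-empty clopen subset of $X$. Together with Lemma \ref{l_model}, this shows that Lemma \ref{l_back} applies to $M$ and $X$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{t_main}
Let $\bS$ be a determined pointclass, for example that of the Borel sets.
\begin{enumerate}
\item Every homogeneous $\bS$ space $X$ is homeomorphic to $\lambda\times H$ for a cardinal $\lambda\geq1$ and a strongly homogeneous $\bS$ space $H$, which is unique up to homeomorphism. If $X$ is not locally compact, then $X\approx w(X)\times H$.
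\item Two strongly homogeneous $\bS$ spaces are homeomorphic if and only if they have the same complexity and are both meager or both Baire.
\item Let $\bA=(Z,A,\nu)$ be a weighted set in $\bS$. A Baire strongly homogeneous $\bS$ space of complexity $\bA$ exists if and only if the kernel meets $A$. A meager one exists if and only if the kernel meets $Z\setminus A$. These spaces have size $\max\nu$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{l_category}, Theorem \ref{t_unique} applies to every strongly homogeneous $\bS$ space. The only strongly homogeneous spaces of size $1$ and $2$ are the point and $2^\omega$. This proves (2), as well as the necessity and the statement about size in (3).

For sufficiency, let $z^*$ be in the kernel. If $\nu(z^*)\leq2$, then $A=Z$ and $\bA$ is equivalent to its restriction to $\{z^*\}$. So there is just one irreducible degree with each of these two maxima. By Theorem \ref{t_unique}(1), they are the complexities of the point and of $2^\omega$. If $\nu(z^*)$ is infinite, then $M$ has the required complexity and category by Theorem \ref{t_model} and Lemma \ref{l_model}(3). By Lemma \ref{l_model}, we can apply Lemma \ref{l_back} to $M$ and any of its non-empty clopen subspaces. Thus $M$ is strongly homogeneous.

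For (1), take a decreasing clopen local base $(U_n)$ at a point of $X$. The sizes and complexities of the $U_n$ are non-increasing. By Theorem \ref{t_wqo}, they are constant from some $N$ on. Set $H=U_N$. By homogeneity, every non-empty clopen subset of $H$ contains a clopen copy of $U_n$ for large $n$. So $H$ satisfies the hypotheses of Theorem \ref{t_unique}, in view of Lemma \ref{l_category}. Hence $H$ is a point, a compact space without isolated points, or a copy of some $M$. In each case it is strongly homogeneous.

The space $X$ is covered by clopen copies of $H$. Refining this cover to a clopen partition gives $X\approx\lambda\times H$. Any two candidates for $H$ have homeomorphic non-empty clopen subspaces, so $H$ is unique. Finally, if $X$ is not locally compact then $H\approx M$, which splits into $w(H)$ non-empty clopen sets. Therefore $X\approx\lambda\times w(H)\times H\approx w(X)\times H$.
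\end{proof}

\subsection{The order of closed embeddability}

\begin{corollary}\label{c_wqo}
Let $X$ and $Y$ be strongly homogeneous $\bS$ spaces. Then $X$ is homeomorphic to a closed subspace of $Y$ if and only if $\cx(X)\leq\cx(Y)$. In particular, the strongly homogeneous $\bS$ spaces of all weights are well-quasi-ordered by closed embeddability.
\end{corollary}
\begin{proof}
Necessity is part of Proposition \ref{p_complexity}. If $\cx(X)\leq\cx(Y)$, then $\|X\|\leq\|Y\|$ by Theorem \ref{t_main}(3). The case of compact $Y$ is now trivial. Otherwise, apply Theorem \ref{t_embed} with $\bA$ of degree $\cx(Y)$. The last assertion follows from Theorem \ref{t_wqo}.
\end{proof}

No finite bound on antichains is possible.

\begin{proposition}\label{p_antichain}
For every $n\geq1$ there are $n$ meager strongly homogeneous Borel spaces of weight $\omega_1$, none of which is homeomorphic to a closed subspace of another.
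\end{proposition}
\begin{proof}
For $1\leq k\leq n$, set $m=2(2n-k)-1$, and let $Z_k$ be the ordinal space $\omega^m+1$. Say that a point has \emph{depth} $i$ if its Cantor--Bendixson rank is $m-i$. Let $A_k$ be the set of points of odd depth. Let $\nu_k$ equal $\omega_1$ at depths less than $2k$, and $\omega$ elsewhere. This defines a weighted set $\bA_k$. Its point of depth $0$ is in the kernel and not in $A_k$.

Let $f$ be a reduction of $\bA_k$ to $\bA_l$. Choose points $z_i$ of depth $i$, for $i\leq m$, with $z_{i+1}$ so close to $z_i$ that the depth of $f(z_{i+1})$ is at least that of $f(z_i)$. These depths alternate in parity, so they increase strictly. Counting all the $z_i$ gives $l\leq k$, and counting those of value $\omega_1$ gives $k\leq l$. Now apply Theorem \ref{t_main}(3) and Corollary \ref{c_wqo}.
\end{proof}

\subsection{Counting the homogeneous Borel spaces}

The case $\kappa=\omega$ of our last result is due to van Engelen \cite{vE2}. We will use the following case of the Kunen--Martin theorem: a well-founded $\bS^1_2$ relation on $\omega^\omega$ has height less than $\omega_2$ (see \cite[\S2G]{Mo}).

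\begin{theorem}\label{t_count}
For every infinite cardinal $\kappa$ there are exactly $\kappa^+$ homogeneous Borel spaces of weight $\kappa$, up to homeomorphism.
\end{theorem}
\begin{proof}
For the lower bound, consider the weighted sets $(Z,A,\nu)$ such that $w(Z)\leq\kappa$, $\nu$ is constantly $\kappa$, and $A$ is dense, codense, $F_{\sigma\delta}$ and $G_{\delta\sigma}$. Take a non-empty family of at most $\kappa$ of them, and form the topological sum of its members and their complements. Let $\bB$ consist of a sequence of copies of this sum converging to one new point. Then $\bB$ is irreducible and of the same kind. If $\bB$ reduced to a member of the family, then the complement of $\bB$ would reduce to $\bB$, contradicting Lemma \ref{l_fixed}. So there are more than $\kappa$ irreducible degrees of this kind, and Theorem \ref{t_main}(3) yields at least $\kappa^+$ spaces.

For the upper bound, consider \emph{codes} that consist of a pruned tree on $\kappa$, a non-increasing labeling of its nodes by ordinals $\leq\kappa$, and a Borel code for a subset of its body. A code defines a triple $(Z,A,\nu)$, where $\nu(z)$ is the least label along $z$. The complexity of any Borel space of weight at most $\kappa$ has such a code. By Theorem \ref{t_main}, it suffices to show that the codes represent at most $\kappa^+$ degrees.

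The proof of Theorem \ref{t_wqo} applies unchanged to all coded triples. So the strict part $<$ of reducibility is well-founded, with finitely many degrees of each rank. It remains to show that its height is less than $\kappa^{++}$.

We have $\bA\leq\bB$ if and only if II wins the Wadge game for $\tle$, in which she may pass but has to make infinitely many moves. This is a Borel game. Thus $\bA<\bB$ is witnessed by two winning strategies, one for II in the game for $\bA\leq\bB$ and one for I in the game for $\bB\leq\bA$. Force to make $\kappa$ countable, using finite sequences. The runs that follow a given strategy and are lost by its owner form a Borel set. This set is the projection of the body of a tree on $\kappa\times\omega$, computed from the codes in an absolute way. Since well-foundedness is absolute, winning strategies remain winning. Hence $<$ is preserved in the extension.

In the extension, codes and strategies are reals. Being a code and being a winning strategy are $\mathbf{\Pi}^1_1$ conditions, so $<$ is a $\bS^1_2$ relation. It is still well-founded, by the same proof. Its height is therefore less than the $\omega_2$ of the extension, which is the $\kappa^{++}$ of the ground model.
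\end{proof}

\section*{List of symbols and terminology}

\begin{itemize}
\item[\S\ref{ss_history}:] homogeneous, strongly homogeneous.
\item[\S\ref{ss_notation}:] complete, meager, cone $[s]$, size $\|X\|$.
\item[\S\ref{ss_det}:] determined pointclass, $\bS$ space, Ramsey property.
\item[\S\ref{ss_scattered}:] scattered partition.
\item[\S\ref{ss_weighted}:] weighted set, $\tle$, reduction, degree, kernel, irreducible.
\item[\S\ref{ss_complexity}:] resolution, branch, occupied, complexity $\cx(X)$.
\item[\S\ref{ss_normal}:] $P$, $Z^+$, $d$, $\nu^+$, $r$.
\item[\S\ref{ss_walks}:] step, walk, convergent walk, $W$, $\rho$, $M$, $D(u,s)$, $\DD_n$.
\end{itemize}

\end{document}
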